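\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Foam}{n\mathbf{Foam}}
\newcommand{\LFoam}{n\mathbf{LFoam}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\tPhi}{\widetilde\Phi}

\begin{document}

\title[A presentation of $\gl_n$ foams]{A presentation of $\gl_n$ foams from categorical skew Howe duality}
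\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite presentation, for every $n$ and over the integers, of the $2$-category of $\gl_n$ foams defined by the Robert--Wagner evaluation. The relations are those of categorified quantum $\gl_2$ together with four elementary families: migration of decorations, associativity, digon removal, and cancellation against an $n$-labeled facet. We also show that, for every $m$, the foamation $2$-functor is fully faithful on an explicit bounded version of categorified quantum $\gl_m$. Together these results categorify the theorem of Cautis, Kamnitzer and Morrison on webs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Foams and categorified quantum groups}

The theorem of Cautis, Kamnitzer and Morrison \cite{CKM} has two halves. First, for each $m$, the skew Howe functor from $\dot U_q(\gl_m)$ to representations of $U_q(\mathfrak{sl}_n)$ is full, and its kernel is generated by the weights outside $[0,n]^m$. Second, all webs obey a short list of defining relations, of which the only difficult ones come from $\dot U_q(\gl_2)$.

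Lauda, Queffelec and Rose \cite{LQR} lifted the skew Howe functor, for $n=2,3$, to a \emph{foamation} $2$-functor from the categorified quantum group to foams. They used it to reconstruct Khovanov homology and to derive many foam relations. Queffelec and Rose \cite{QR} extended foamation to all $n$. Their target is defined by generators and relations, and they identify it with the direct limit over $m$ of bounded quotients of the categorified quantum groups \cite[Proposition 3.22]{QR}. All of its foams are \emph{progressive}: every slice is a web whose edges point the same way. This excludes births and deaths of circles, saddles, and all nonempty closed foams.

\subsection{The kernel of foam evaluation}

Robert and Wagner \cite{RW} found a formula that evaluates every closed $\gl_n$ foam. Declaring a linear combination of foams to be zero when all its closures evaluate to zero gives a $2$-category $\Foam$. It is the setting for functorial link homology \cite{ETW}, and it is monoidal with duals \cite{GMW}.

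This definition does not say what the relations are. For $n=2,3$, complete lists of local relations go back to Blanchet \cite{Bl} and Khovanov \cite{Kh}; see \cite{LQR,MN}. For general $n$, further elements of the kernel are still being found from the formula, most recently by Grlj, Lei and Wagner \cite{GLW}, and to our knowledge no generating set has been given. The relations of \cite{QR} lie in the kernel, but no list of progressive relations can generate it (Remark~\ref{rem:need}).

\subsection{Categorifying the Cautis--Kamnitzer--Morrison theorem}

We prove both halves one categorical level up. We work over $R=\Z[z_1,\dots,z_n]^{\mathfrak S_n}$, for all $n\geq1$.

The first half is Theorem~\ref{thm:A}. Allow the regions of Khovanov--Lauda diagrams to carry classes from the equivariant cohomology of a product of Grassmannians, and call the result $\U^n_m$. Then \emph{foamation $\U_m^n\to\Foam$ is bijective on $2$-morphisms for every $m$.} No limit in $m$ is needed, and the target contains all foams, progressive or not.

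The second half, Theorem~\ref{thm:B}, is our main result: \emph{the kernel of the Robert--Wagner evaluation is generated by the finite list of local relations \textup{(F1)--(F5)} of Definition~\ref{def:rels}.} One family is the image of the relations of categorified quantum $\gl_2$. The other four are elementary. We do not claim that the list is irredundant.

\subsection{Straightening foams}

The proof of Theorem~\ref{thm:A} rotates a word in the Chevalley generators until it leaves the set of allowed weights. This idea is due to Webster \cite{We}, who proved fullness onto singular Soergel bimodules over a field, and to Queffelec and Rose \cite{QRann}. Khovanov, Robert and Wagner \cite{KRW} recently used it to identify progressive foams, over $\mathbb Q$ and in the limit $n\to\infty$, with maps of singular Soergel bimodules.

Theorem~\ref{thm:B} takes four steps. We first treat foams on webs that pass through a single edge, in the spirit of the tree-like foams of \cite{RW2} and the cubes of Frobenius extensions of \cite{ESW}. We then derive the relations of categorified $\gl_m$ from those of $\gl_2$, using the thick calculus idea of \cite{KLMS}; compare the rigidity results of \cite{Ca}. Next we place an arbitrary progressive foam on a ladder, as was done by a different method in \cite{QR}. Finally we \emph{straighten} an arbitrary foam. An $n$-labeled sheet is pushed into it from the front until it meets a sheet facing the wrong way, and the two merge into a sheet facing the right way. The analogous use of $n$-labeled edges for webs appears in \cite{CKM}.

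\section{Categorified quantum groups}

Throughout, $Z=\{z_1,\dots,z_n\}$, and all $2$-categories are $R$-linear. All relations are homogeneous, so we suppress gradings and allow $2$-morphisms of every degree. We use sums and differences of alphabets in the usual way.

\subsection{The $2$-category $\U(\gl_m)$}

The objects of $\U(\gl_m)$ are the weights $a\in\Z^m$. Its $1$-morphisms are sums of words in $\cE_i\colon a\to a+\alpha_i$ and $\cF_i\colon a\to a-\alpha_i$, where adding $\alpha_i$ lowers $a_i$ and raises $a_{i+1}$ by one. Its $2$-morphisms are generated by dots, crossings, cups and caps on strands colored by $1\le i<m$. They satisfy the relations of \cite{KL}, in the form of \cite[Definition 2.1]{LQR}, with $\lambda_i=a_{i+1}-a_i$, $t_{i,i-1}=-1$, and all other $t_{ij}=1$. We use two standard consequences.

\begin{itemize}
\item[(K1)] $\cE_i$ and $\cF_i$ are biadjoint. For $i\ne j$ we have $\cE_i\cF_j\one_a\cong\cF_j\cE_i\one_a$. One of $\cE_i\cF_i\one_a$ and $\cF_i\cE_i\one_a$ is the direct sum of the other and $|\lambda_i|$ copies of $\one_a$.
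\item[(K2)] Every closed diagram is a polynomial in non-nested dotted bubbles \cite[\S3.2]{KL}. The reduction has integer coefficients; see also \cite[\S8]{BE} for general ground rings.
\end{itemize}

\subsection{Bounded weights}

For $p=(p_1,\dots,p_r)$ with $p_i\ge0$ and $k=\sum p_i\le n$, put
\[
H^p=\Z[z_1,\dots,z_n]^{\mathfrak S_{p_1}\times\dots\times\mathfrak S_{p_r}\times\mathfrak S_{n-k}}.
\]
As an $R$-algebra, it is generated by the symmetric polynomials in alphabets $X_i$ of size $p_i$, subject to
\begin{equation}\label{eq:cyc}
e_j(Z-X_1-\dots-X_r)=0\qquad(j>n-k).
\end{equation}
Write $H^k$ when $r=1$, and set $H^k=0$ for $k\notin[0,n]$. For a weight $a$, put $H_a=H^{a_1}\otimes_R\dots\otimes_RH^{a_m}$, with alphabets $X_1,\dots,X_m$.

\begin{defn}
The $2$-category $\U^n_m$ is obtained from $\U(\gl_m)$ by adjoining unital $R$-algebra maps $H_a\to\End(\one_a)$ and imposing the following relations.
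\begin{itemize}
\item[(U1)] Let $x$ be the dot on $\cE_i\one_a$, and let $X_j$ and $X'_j$ be the alphabets of the regions $a$ and $a+\alpha_i$. Then $X_i=X_i'+x$, $X'_{i+1}=X_{i+1}+x$, and $X_j'=X_j$ otherwise.
\item[(U2)] In a region $a$, the $i$-colored bubble of degree $2d$ equals $h_d(X_i-X_{i+1})$ if its interior has weight $a+\alpha_i$, and $h_d(X_{i+1}-X_i)$ if its interior has weight $a-\alpha_i$.
\end{itemize}
\end{defn}

In particular, $\one_a=0$ unless $a\in[0,n]^m$.

\begin{lem}\label{lem:rot}
Let $\Theta$ be an $R$-linear $2$-functor defined on $\U^n_m$ such that $H_a\to\End(\Theta\one_a)$ is bijective for all $a$. Then $\Theta$ is bijective on all spaces of $2$-morphisms.
\end{lem}

\begin{proof}
By adjunction it suffices to treat $\Hom(\one_a,u\one_a)$ for a word $u$ of weight zero. Call $u\one_a$ good if $\Theta$ is bijective on this space. We use induction on the length of $u$.

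In a closed diagram, (U1) moves all decorations to the outer region. By (K2) and (U2), $H_a\to\End(\one_a)$ is then onto. So the empty word is good.

Let $u$ be nonempty. By (K1) and induction, exchanging an adjacent $\cE$ and $\cF$ does not affect goodness. By biadjointness, neither does rotating $u$ cyclically. So we may assume that $u=u_-u_+$, where $u_-$ is a word in the $\cF$'s and $u_+$ is a word in the $\cE$'s of weight $\mu\neq0$. Rotating and reordering shows that $u_-u_+\one_a$ is good if and only if $u_-u_+\one_{a+\mu}$ is. For large $r$ we have $\one_{a+r\mu}=0$, and then goodness is automatic.
\end{proof}

\section{Foams and foamation}

\subsection{Webs and foams}

A \emph{foam} is a compact co-oriented $2$-complex, properly embedded in a $3$-ball, with facets labeled by $1,\dots,n$. Locally it is a sheet, a \emph{seam} where facets labeled $a$ and $b$ join a facet labeled $a+b$, or a \emph{singular vertex}. The last is the cone on a tetrahedral web with labels $a,b,c,a+b,b+c,a+b+c$. We take facets to be tangent along seams, so that the co-orientation is continuous. A $k$-labeled facet may be decorated by symmetric polynomials over $R$ in an alphabet of size $k$. Decorations are linear and multiply on each facet. Foams are taken up to isotopy relative to the boundary. Anything labeled $0$ is erased, and anything with a label outside $[0,n]$ is zero.

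Foams in a box form a monoidal $2$-category. An object is a word in letters $k$ and $\bar k$, read from front to back. The \emph{positive} letter $k$ is a sheet co-oriented toward the back, and the \emph{negative} letter $\bar k$ is one co-oriented toward the front. Let $\nu(s)$ be the number of negative letters in $s$, and write $D$ for the positive letter $n$. Webs are read from right to left, and foams from bottom to top. Juxtaposition denotes stacking from front to back, $\circ$ denotes horizontal composition, and $\cdot$ denotes vertical composition.

The reflection $w^*$ of a web $w$ is a two-sided adjoint of $w$. Its \emph{cups and caps} are obtained by bending $w\times[0,1]$. The rotation of a foam $f$ by a half turn is written $f^*$. An \emph{elementary web} has the form $s\,g\,t$, where $s,t$ are words and $g$ is one of
\[
S_{a,b}\colon(a+b)\to(a,b),\qquad \eps\colon k\bar k\to\emptyset,\qquad\eta\colon\emptyset\to\bar kk
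\]
or an adjoint of one of these. We call $S_{a,b}$ a \emph{split}, $M_{a,b}=S_{a,b}^*$ a \emph{merge}, and the others \emph{folds}. Every web is isotopic to a composite of elementary ones. The cup and cap of $M\circ S$ create and remove a digon. Those of $S\circ M$ are the \emph{zip} and \emph{unzip}.

A \emph{diagram} is a foam composed of decorations, cups and caps of elementary webs, and the following \emph{nodes}, with identity sheets added in front and behind:
\begin{itemize}
\item the singular vertex $\gamma\colon(S_{a,b}\,c)\circ S_{a+b,c}\To(a\,S_{b,c})\circ S_{a,b+c}$ and its mirror image $\gamma'$;
\item the \emph{crossings}, which slide two elementary webs past each other;
\item the \emph{cusps} $\zeta\colon(\eps k)\circ(k\eta)\To1_k$ and $\zeta'\colon(\bar k\eps)\circ(\eta\bar k)\To1_{\bar k}$, and their inverses.
\end{itemize}
Crossings and cusps are traces of isotopies. The \emph{depth} of a diagram, or of a composite of elementary webs, is the largest $\nu(s)$ among the words $s$ occurring in it. Depth zero is called \emph{progressive}.

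\begin{lem}\label{lem:generic}
Every foam between composites of elementary webs is isotopic to a diagram.
\end{lem}

\begin{proof}
The co-orientation frames the graph of seams. Move each singular vertex into the position $\gamma$ or $\gamma'$. Then isotope each seam so that its framing points to the back everywhere, trading full twists for curls, and extend this to an ambient isotopy. Near the seams, projection to the back wall is now an immersion on each facet, and all sheets are positive. By Whitney's theorem, after a small perturbation the projection has only folds and cusps elsewhere, and the images of the seams and folds are in general position. Reading the resulting planar picture from bottom to top gives a diagram.
\end{proof}

For a pair of labels $(a_1,a_2)$, the \emph{rung} of thickness $b$ is the web
\[
\E^{(b)}=\big((a_1-b)\,M_{b,a_2}\big)\circ(S_{a_1-b,b}\,a_2)\colon(a_1,a_2)\to(a_1-b,a_2+b).
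\]
Its adjoint is $\F^{(b)}$. We omit $b$ when $b=1$.

\subsection{Evaluation}

A coloring $\mathbf c$ of a closed foam $G$ assigns a $k$-element subset of $\{1,\dots,n\}$ to each $k$-labeled facet, compatibly with disjoint union along seams. Let $G_i$ be the surface formed by the facets containing $i$, and $G_{ij}$ the surface formed by those containing exactly one of $i$ and $j$. For $i<j$, consider the circles of seams separating $i$ from $j$. Let $\vartheta_{ij}$ count those along which the co-orientation points from the thin facet containing $i$ to the one containing $j$. The Robert--Wagner evaluation is
\begin{equation}\label{eq:RW}
\langle G\rangle=\sum_{\mathbf c}(-1)^{\sum_ii\chi(G_i)/2+\sum_{i<j}\vartheta_{ij}}\;\frac{P(\mathbf c)}{\prod_{i<j}(z_i-z_j)^{\chi(G_{ij})/2}},
\end{equation}
where $P(\mathbf c)$ is the product of the decorations evaluated on the colors. It lies in $R$ \cite[Proposition 2.18]{RW}.

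For a web $W$ on the boundary of a ball, let $V(W)$ be the $R$-span of foams bounding $W$, modulo the combinations whose closures all evaluate to zero. These modules are the $2$-morphism spaces of $\Foam$. We use the following results of \cite[\S2 and Theorem 3.30]{RW}.

\begin{itemize}
\item[(E1)] If a $k$-labeled circle $C$ bounds a face of $W$, then filling it with decorated discs gives an isomorphism $V(W\setminus C)\otimes_RH^k\cong V(W)$.
\item[(E2)] The digon relations (F3) below hold. A zip followed by an unzip is multiplication by $\pm\prod(x-y)$, where $x$ and $y$ run over the alphabets of the two sheets.
\item[(E3)] The undecorated foam that creates, on an edge labeled $k$, a digon with sides labeled $k+j\le n$ and $j$ induces an injection on $V$.
\item[(E4)] On $(a_1,a_2)$, if $d=r-r'+a_2-a_1\geq0$, then
\[
\E^{(r)}\circ\F^{(r')}\cong\bigoplus_j\big(\F^{(r'-j)}\circ\E^{(r-j)}\big)^{\oplus\binom dj}.
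\]
\end{itemize}

\begin{lem}\label{lem:context}
The following operations are injective on $2$-morphisms of $\Foam$:
\begin{enumerate}
\item adding an identity sheet in front or behind, which is bijective if the sheet is labeled $n$;
\item attaching, to the first or last letter of the source or target, a trivalent vertex having that letter as a thin edge, with its other thin edge running alongside the foam.
\end{enumerate}
\end{lem}

\begin{proof}
On the boundary web, the first operation adds a circle as in (E1), and $H^n=R$. The second creates a digon as in (E3).
\end{proof}

\subsection{Foamation}\label{sec:foamation}

Send a weight $a$ to the word $(a_1,\dots,a_m)$, whose $m$ sheets we call \emph{uprights}. Send $\cE_i$ and $\cF_i$ to the rungs $\E$ and $\F$ between uprights $i$ and $i+1$, and send a dot to the variable on the rung. Up to sign, the remaining generators are sent to the following progressive foams.
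\begin{itemize}
\item Cups and caps go to the cups and caps of the rungs.
\item A crossing of colors with $|i-j|>1$ goes to the isotopy sliding the rungs past each other.
\item A crossing with $|i-j|=1$ goes to the foam exchanging the two rungs through one singular vertex on their common upright.
\item A crossing with $i=j$ goes to $\E\circ\E\To\E^{(2)}\To\E\circ\E$. The first map is a singular vertex on each upright followed by a digon cap on the rung, and the second is its mirror image.
\end{itemize}

\begin{thm}[{\cite[\S3]{QR}, \cite[\S4]{RW}}]\label{thm:QR}
There are signs, depending on the colors and weights but not on $n$, for which these assignments define a $2$-functor $\Phi\colon\U(\gl_m)\to\Foam$.
\end{thm}

Indeed, \cite{QR} constructs $\Phi$ from a list of local relations, and \cite{RW} checks that list against \eqref{eq:RW}; see also \cite[\S2]{ETW}. We fix such signs. Their values play no role below.

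\begin{thm}\label{thm:A}
Sending $X_i$ to the alphabet of the $i$th upright extends $\Phi$ to a $2$-functor $\Phi\colon\U^n_m\to\Foam$. For all $m$ and $n$, it is bijective on every space of $2$-morphisms.
\end{thm}

\begin{proof}
The relations of $H_a$ and (U1) hold coloring by coloring. By (E2), the bubble with $r$ dots and interior $a+\alpha_i$ is sent to
\[
\pm\sum_{x\in X_i}x^r\,\frac{\prod_{y\in X_{i+1}}(x-y)}{\prod_{x'\in X_i\setminus x}(x-x')}=\pm h_{r+\lambda_i+1}(X_i-X_{i+1}),
\]
and similarly for the other orientation. The signs do not depend on $r$. They are $+$, because bubbles of degree zero equal $1$ and the two generating series of bubbles are mutually inverse. This gives (U2). By (E1), $H_a\to\End(\Phi\one_a)$ is bijective, so Lemma~\ref{lem:rot} applies.
\end{proof}

\section{Deriving all foam relations}

\subsection{The local relations}

Call a web $\theta$ \emph{invertible with sign $\delta$} if, for both $\theta\circ\theta^*$ and $\theta^*\circ\theta$, we have
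\[
\mathrm{cap}\cdot\mathrm{cup}=\delta\,\mathrm{id}\qquad\text{and}\qquad\mathrm{cup}\cdot\mathrm{cap}=\delta\,\mathrm{id}.
\]
Invertibility is preserved by isotopy, composition, and adding sheets. For $1\le k\le n$ and $l=n-k$, put
\[
\tau_k=(l\,\eps)\circ(S_{l,k}\,\bar k)\colon D\bar k\to l,\qquad
\tau_k'=(\eta^*\,l)\circ(\bar k\,S_{k,l})\colon\bar kD\to l.
\]
Each is a single trivalent vertex. From now on $l$ always denotes $n-k$.

\begin{defn}\label{def:rels}
Let $\LFoam$ be the $R$-linear span of foams, modulo the following relations, applied in any embedded ball.
\begin{itemize}
\item[(F1)] \emph{Decorations.} If facets with alphabets $X$ and $Y$ join along a seam, then $e_j$ on the thick facet equals $\sum_ie_i(X)e_{j-i}(Y)$. On an $n$-labeled facet, $e_j$ equals the scalar $e_j(Z)$.
\item[(F2)] \emph{Associativity.} The foams $\gamma$ and $\gamma'$ are mutually inverse, and $\gamma$ satisfies the pentagon identity.
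\item[(F3)] \emph{Digons.} For a decoration $h$ of the digon $M_{a,b}\circ S_{a,b}$,
\[
\mathrm{cap}\cdot h\cdot\mathrm{cup}=\partial h:=\sum_{A\sqcup B}\frac{h(A,B)}{\prod_{x\in A,\,y\in B}(y-x)},\qquad
1_{M\circ S}=\sum_rh_r\cdot\mathrm{cup}\cdot\mathrm{cap}\cdot h_r^\vee .
\]
The first sum is over splittings of the thick alphabet with $|A|=a$. The $h_r$ and $h_r^\vee$ are dual bases of the $\mathfrak S_a\times\mathfrak S_b$-invariant polynomials over the symmetric ones, for the pairing $\partial(hh')$.
\item[(F4)] \emph{Categorified $\gl_2$.} The images, under the assignments of \S\ref{sec:foamation}, of the defining relations of $\U(\gl_2)$ and of (U2) for $m=2$.
\item[(F5)] \emph{Cancellation.} The web $\tau_k$ is invertible with sign $(-1)^{k(k+1)/2}$, and $\tau_k'$ is invertible with sign $(-1)^{k(k+1)/2+kl}$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:B}
These relations hold in $\Foam$, and the resulting $2$-functor
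\[
\Psi\colon\LFoam\to\Foam
\]
is an isomorphism.
\end{thm}

The proof occupies the rest of this section. Since $\Psi$ is evidently onto once it is defined, the point is injectivity.

\begin{lem}
Relations (F1)--(F5) hold in $\Foam$.
\end{lem}

\begin{proof}
Relation (F1) holds coloring by coloring, (F3) is (E2), and (F4) follows from Theorem~\ref{thm:A}.

In (F2), the colorings of either side are determined by the leaves. Inside the ball, each $G_i$ and each $G_{ij}$ is a disc or empty. The seams separating two colors form at most one arc, whose type is fixed by the order of the leaves. So the two sides contribute equally to \eqref{eq:RW}.

In each relation (F5), a coloring of either side gives one set $K$ to the $k$-labeled facets and its complement $L$ to the $l$-labeled facets. So colorings correspond bijectively. The surfaces $G_{ij}$, and the $G_i$ with $i\in L$, have the same Euler characteristic on both sides. For $j\in K$, $\chi(G_j)$ changes by $\pm2$. For each $(i,j)\in L\times K$, a separating circle is created or an oriented saddle move is performed on such circles, so their number changes by one. For $\tau_k$, these circles are counted by $\vartheta$ exactly when $i<j$. Since
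\[
\sum_{j\in K}j=\tfrac12k(k+1)+\#\{(i,j)\in L\times K:i<j\},
\]
the two sides differ by $(-1)^{k(k+1)/2}$. For $\tau_k'$ the pairs with $i>j$ are counted instead, which contributes a further $(-1)^{kl}$.
\end{proof}

\begin{lem}\label{lem:cyc}
In $\LFoam$, the alphabet $X$ of a $k$-labeled facet satisfies $e_j(Z-X)=0$ for $j>n-k$.
\end{lem}

\begin{proof}
For $k=n$ this is (F1). Otherwise, use (F5) to create a closed loop of $\tau_{n-k}$ on the facet. Along the new seam, (F1) gives $Z=X+Y$ with $|Y|=n-k$.
\end{proof}

\begin{rem}
For each $n$ the list of relations is finite. In (F1) one needs only $j\le n$, and in (F3) only $h$ in a basis. In (F4) one needs only bubbles with fewer than $n$ dots. Indeed, by Lemma~\ref{lem:cyc} the other bubbles are $R$-combinations of these, and their values are then forced because $H_a$ embeds in $\Foam$.
\end{rem}

For progressive webs $w$ and $w'$, let $\cP(w,w')\subset\LFoam(w,w')$ be the span of the progressive diagrams. We call its elements progressive foams.

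\subsection{Rooted foams}

Call a progressive web \emph{rooted} if it factors through a one-letter word. For a composition $p$ of $k\le n$, fix a tree of splits $Y_p\colon(k)\to p$. By (F2) and Mac Lane's coherence theorem, any two such trees are canonically isomorphic. More precisely, all composites of $\gamma^{\pm1}$ and crossings between two such trees are equal.

\begin{lem}\label{lem:rooted}
Every progressive web $(k)\to p$ is, through progressive foams, a nonempty direct sum of copies of $Y_p$. Moreover $\cP(Y_p,Y_p)=H^p$. If $w$ or $w'$ is rooted, then $\Psi$ is injective on $\cP(w,w')$.
\end{lem}

\begin{proof}
For an elementary split $S\colon p\to p'$ with adjoint $M$, coherence and (F3) give
\[
S\circ Y_p\cong Y_{p'},\qquad M\circ Y_{p'}\cong M\circ S\circ Y_p\cong\textstyle\bigoplus_rY_p.
\]
Applied recursively, these isomorphisms fix a decomposition of every progressive web with source $(k)$. A progressive foam between two such webs thus becomes a matrix over $\cP(Y_p,Y_p)$. Let $B_p\subset\cP(Y_p,Y_p)$ be the subring of decorations. We claim that all matrix entries lie in $B_p$.

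This property is preserved by vertical composition. It is preserved by composing on the left with $S$, by (F1), and with $M$, by (F3). Since the decompositions were built recursively, it remains to check $f\circ Y_{q}$ for a generator $f$ with source word $q$.
\begin{itemize}
\item For a decoration the claim is clear.
\item For $\gamma^{\pm1}$ or a crossing of two splits, the matrix is the identity, by coherence. All other progressive nodes are composites of these with cups and caps.
\item For a digon cup or cap, the entries are $\partial h_r^\vee$ or $\partial h_r$.
\item For a zip or unzip, write $Y_q\cong S\circ Y_{p}$. An entry is then a zip composed with a decorated digon cap, or a decorated digon cup composed with an unzip. This is isotopic to a decoration of $S\circ Y_p$.
\end{itemize}
This proves the claim.

By (F1) and Lemma~\ref{lem:cyc}, $B_p$ is a quotient of $H^p$. Now glue $Y_p\times[0,1]$ to its mirror image. The colorings $\mathbf c$ of this closed foam give distinct ring homomorphisms $H^p\to\mathbb Q(z_1,\dots,z_n)$, one of which is the inclusion. With decorations $h$ and $h'$ on the two halves, it evaluates to $\sum u_{\mathbf c}\,h(\mathbf c)h'(\mathbf c)$, where every $u_{\mathbf c}\neq0$. If this vanishes for all $h'$, then $h=0$ by linear independence of characters. So $B_p=H^p$, and $\Psi$ is injective on it.

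This proves injectivity for webs with source $(k)$. The general case follows by adjunction: if $w=w_2\circ w_1$ factors through $(k)$, then $\cP(w,w')\cong\cP(w_2,w'\circ w_1^*)$, and similarly if $w'$ is rooted.
\end{proof}

\subsection{From $\gl_2$ to $\gl_m$}

Suppose that the assignments of \S\ref{sec:foamation} define a $2$-functor $\tPhi\colon\U_m^n\to\LFoam$. By (F1), (F4) and Lemma~\ref{lem:cyc}, this is the case for $m=2$.

A \emph{model} of a progressive web $w$ consists of a word $u$ in $\U^n_m$ and progressive foams $\iota\colon w\To\tPhi(u)$ and $\pi\colon\tPhi(u)\To w$, such that $\pi\cdot\iota=1$ and $\iota\cdot\pi$ lies in the image of $\tPhi$. Models can be composed, and $(u^*,\pi^*,\iota^*)$ is a model of $w^*$. Given models of $w$ and $w'$ between the same weights, call $f\in\cP(w,w')$ \emph{liftable} if $\iota'\cdot f\cdot\pi$ lies in the image of $\tPhi$.

\begin{lem}\label{lem:models}\hfill
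\begin{enumerate}
\item Liftable foams are closed under linear combination, composition and rotation. They include the cups and caps of any web with a model.
\item $\Psi$ maps the liftable foams $w\To w'$ bijectively onto $\Foam(w,w')$.
\item If $w$ or $w'$ is rooted, then every progressive foam $w\To w'$ is liftable.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), closure under composition follows from $\pi\cdot\iota=1$. The image of $\tPhi$ contains the cups and caps of every $\tPhi(u)$, so it is closed under rotation. By isotopy, the conjugate of a cup or cap of $w$ is the corresponding cup or cap of $\tPhi(u)$ composed with $\iota\cdot\pi$.

Part (2) follows from Theorem~\ref{thm:A}, since $\Psi\tPhi=\Phi$ and $f=\pi'\cdot(\iota'\cdot f\cdot\pi)\cdot\iota$. Part (3) follows from (2) and Lemma~\ref{lem:rooted}.
\end{proof}

The \emph{splitter} $\E^{(b'+b'')}\To\E^{(b')}\circ\E^{(b'')}$ is a digon cup on the rung followed by a singular vertex on each upright. The \emph{merger} is its mirror image. The same terms apply to $\F$.

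\begin{lem}\label{lem:thick}
For $m=2$, the rungs $\E^{(b)}$ and $\F^{(b)}$ have models for which all splitters and mergers are liftable.
\end{lem}

\begin{proof}
By coherence, $\E^{(b_1)}\circ\dots\circ\E^{(b_r)}$ is canonically isomorphic to a rung of thickness $b=\sum b_i$ in which $Y_p^*\circ Y_p$ has been inserted, where $p=(b_1,\dots,b_r)$.

Take $p=(1,\dots,1)$ and $Y=Y_p$. By Lemma~\ref{lem:rooted}, $Y^*\circ Y$ is a sum of copies of $1_b$, and $\cP(1_b,Y^*\circ Y)\cong\cP(Y,Y)=H^p$. Hence
\[
\cP(Y^*\circ Y,Y^*\circ Y)=\End_{H^b}(H^p).
\]
The dots and crossings on $\cE^b$ are carried to foams supported on $Y^*\circ Y$. By (F3), they act on $H^p$ by the variables and, up to sign, the divided differences. These operators generate $\End_{H^b}(H^p)$ over $R$, by base change from the corresponding fact for the nilHecke algebra. So every progressive endomorphism of the inserted web lies in the image of $\tPhi$.

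Let $\iota$ and $\pi$ come from one summand $1_b$ of $Y^*\circ Y$. Then $\iota\cdot\pi$ and the conjugates of all splitters and mergers are such endomorphisms. For $\F^{(b)}$, rotate.
\end{proof}

\begin{prop}\label{prop:allm}
The assignments of \S\ref{sec:foamation} define a $2$-functor $\tPhi\colon\U_m^n\to\LFoam$ for every $m$.
\end{prop}

\begin{proof}
The relations of $H_a$ and (U1) follow from Lemma~\ref{lem:cyc} and (F1). The image of every other relation is killed by $\Psi$. By Lemma~\ref{lem:context}, this remains true after we remove uprights, or vertices at ends of rungs, on which all its terms are the identity. We go through the relations.

\begin{itemize}
\item \emph{Isotopy relations.} Consider biadjointness, cyclicity, dot slides for $i\neq j$, relations in which one color is distant from the rest, and the braid relation for three distinct colors. In the last of these, the singular vertices lie on different uprights. In each case the same edge labels occur on both sides, and both sides are $\pm G$ for a single foam $G$. The signs agree, since they do not depend on $n$ and $G$ is nonzero in $\Foam$ for large $n$.

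\item \emph{Relations in one color, including \textup{(U2)}.} After removing the other uprights, these lie in the image of $\tPhi$ for $m=2$. They vanish by Theorem~\ref{thm:A}.
\end{itemize}

The remaining relations involve two adjacent colors $i,j$. Their rungs share one upright, whose initial label we call $b$. We remove the two outer uprights, together with the vertices on them. When two rungs end on the same outer upright, we first conjugate by $\gamma$, so that they leave it as a single $2$-labeled edge. The first and last singular vertices of each $(i,i)$-crossing on that upright then cancel by (F2). We take $j=i+1$, the other case being symmetric.

\begin{itemize}
\item \emph{Mixed relations for $\cE_i\cF_j$ and $\cF_j\cE_i$.} Both rungs enter the shared upright, or both leave it. The remaining webs are rooted, so Lemma~\ref{lem:rooted} applies.

\item \emph{The quadratic relation.} The remaining webs go from $(1,b)$ to $(b,1)$. They are $\F^{(b-1)}$ and the rooted web $\F^{(b)}\circ\E$. Give them the models of Lemma~\ref{lem:thick}. The crossings between them are liftable by Lemma~\ref{lem:models}(3), and the dots are decorations of uprights. So the relation is liftable, and it vanishes by Lemma~\ref{lem:models}(2).

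\item \emph{Braid relations on $\cE_i\cE_i\cE_j$ and $\cE_j\cE_i\cE_i$.} The remaining webs go from $(2,b)$ to $(b+1,1)$. The source or the target factors through $(b+2)$, so Lemma~\ref{lem:rooted} applies.

\item \emph{The braid relation on $\cE_i\cE_j\cE_i$.} The remaining web is $W=\F^{(b)}\circ\E$ on $(2,b)$. One triple crossing factors through the rooted web $\F^{(b+1)}\circ\E^{(2)}$, so it is liftable. The other is, up to sign, a foam $g\colon W\To\F^{(b-1)}$ followed by its mirror image. We claim that $g$ is the composite of a splitter and a cap,
\[
\F^{(b)}\circ\E\To\F^{(b-1)}\circ\F\circ\E\To\F^{(b-1)}.
\]
Both foams begin with the digon cup of type $(1,b-1)$ on the $b$-labeled rung, followed by a singular vertex at the start of that rung. Both end with the digon cap of type $(1,1)$. In between, both consist of the unzip of the edge labeled $b+1$ and the singular vertex reassociating the merge of $(1,1,b-1)$. These two occur in opposite orders in the two foams, but in disjoint balls, so the foams are isotopic. By Lemma~\ref{lem:thick}, $g$ and its mirror image are liftable. Hence the relation is liftable, and it vanishes.\qedhere
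\end{itemize}
\end{proof}

\subsection{Progressive foams}

\begin{prop}\label{prop:prog}
For all progressive webs $w$ and $w'$, the map $\Psi\colon\cP(w,w')\to\Foam(w,w')$ is bijective.
\end{prop}

\begin{proof}
Let $N$ be the sum of the labels in the source word. The case $N=0$ is trivial; otherwise take $m=N$. Represent a word $p$ by the weight
\[
(p_1,0^{p_1-1},p_2,0^{p_2-1},\dots),
\]
so that a letter $k$ occupies a block of $k$ uprights.

On a block of $a+b$ uprights, model $S_{a,b}$ by the word $u=\cE_a^{\,b}\cdots\cE_1^{\,b}$. The web $\tPhi(u)$ goes from $(a+b)$ to $(a,b)$. By Lemma~\ref{lem:rooted} it has $S_{a,b}$ as a summand, and $\iota\cdot\pi$ lies in the image of $\tPhi$ by Lemma~\ref{lem:models}(3). Adding the other blocks, rotating and composing gives models for all progressive webs.

By Lemma~\ref{lem:models}(2), it suffices to show that every generator is liftable. Decorations are liftable by construction, and cups and caps by part (1) of that lemma. The foams $\gamma^{\pm1}$ are liftable within their own block by part (3), and remain so when other blocks are added. Finally, two splits that cross lie in different blocks, so their words use mutually distant colors. The conjugate of their crossing is, up to sign, the image of a product of distant crossings, composed with the two idempotents $\iota\cdot\pi$. All other nodes are rotations of these.
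\end{proof}

\subsection{Straightening}

Let $\sigma_k=(k\,M_{l,k})\circ(S_{k,l}\,k)\colon Dk\to kD$. This is the identity web if $l=0$, and is otherwise isotopic to $(\tau_lD)\circ(D\tau_l'^{\,*})$. So it is invertible. Define invertible webs $\theta_s\colon Ds\to s^\flat$ by
\[
\theta_\emptyset=1_D,\qquad\theta_{ks}=(k\,\theta_s)\circ(\sigma_k\,s),\qquad\theta_{\bar ks}=\tau_k\,s.
\]
Thus $D$ passes through the initial positive letters and is absorbed by the first negative letter $\bar k$, which becomes $l$. If there is no negative letter, then $s^\flat=sD$. The web $\theta_s$ has depth $\nu(s)$, and $\nu(s^\flat)=\max(\nu(s)-1,0)$.

For a web $w\colon s\to s'$, and a foam $f$ between two such webs, put
\[
[w]=\theta_{s'}\circ(Dw)\circ\theta_s^*,\qquad[f]=\theta_{s'}\circ(Df)\circ\theta_s^*.
\]
We have $[w^*]=[w]^*$, and the caps of $\theta_s$ give isomorphisms $[w']\circ[w]\cong[w'\circ w]$ and $[1_s]\cong1_{s^\flat}$. By invertibility, arcs of $\theta_s$ within one region may be reconnected, and closed loops erased, at the cost of a sign. Hence $[\,\cdot\,]$ preserves compositions, cups and caps up to sign.

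\begin{lem}\label{lem:kappa}
For $S=S_{a,b}$ there is a progressive isomorphism $[S]\cong SD$, with progressive inverse.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:prog}, it suffices to show that $\theta_{(a,b)}\circ(DS)\cong(SD)\circ\sigma_{a+b}$ in $\Foam$. The left side is the split $S_{a,n-a}$, followed by $\E^{(n-b)}\circ\F^{(a)}$ on the last two letters $(n-a,a+b)$. Apply (E4), with $d=a$. Every term with $j<a$ has an edge labeled $n+a-j>n$, so only $\E^{(n-a-b)}$ remains. One application of $\gamma^{\pm1}$ gives the right side.
\end{proof}

For each elementary web $w$ we now choose a web $w^\flat$ and an isomorphism $\psi_w\colon[w]\To w^\flat$. We do so for splits, $\eps$ and $\eta$, and put $\psi_{w^*}=(\psi_w^{-1})^*$. In the cases below, $t$ is an arbitrary word.

\begin{itemize}
\item[(a)] If $w=k\,w_0$, slide $\sigma_k$ past $w_0$ and cancel it against $\sigma_k^*$. This gives $[w]\cong k\,[w_0]$. Put $w^\flat=k\,w_0^\flat$, using $\psi_{w_0}$.
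\item[(b)] If $w=\bar k\,w_0$, slide and cancel $\tau_k$ in the same way. Put $w^\flat=l\,w_0$.
\item[(c)] If $w=S\,t$, apply Lemma~\ref{lem:kappa} and then cancel $\theta_t$ against $\theta_t^*$. Put $w^\flat=S\,t^\flat$.
\item[(d)] For folds, there are planar isotopies
\[
\phi\colon(\tau_kk)\circ(D\eta)\To S_{l,k},\qquad
\beta\colon(D\eps)\circ(\sigma_k^*\,\bar k)\To M_{k,l}\circ(k\,\tau_k).
\]
Here $\phi$ is a crossing followed by the cusp $\zeta$, and $\beta$ is a single crossing. The source of $\phi$ is $[\eta]$, so we put $\eta^\flat=S_{l,k}$. Applying $\beta$ to
\[
[\eps]=(D\eps)\circ(\sigma_k^*\,\bar k)\circ(k\,\tau_k^*)
\]
and canceling $\tau_k$ gives $\eps^\flat=M_{k,l}$. Then put
\[
(\eta\,t)^\flat=(\eta^\flat t)\circ\theta_t^*,\qquad(\eps\,t)^\flat=\theta_t\circ(\eps^\flat t).
\]
\end{itemize}

These formulas show that if $w$ has depth $d$, then $w^\flat$ has depth at most $\max(d-1,0)$, and
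\begin{equation}\label{eq:depth}
\psi_w^{\pm1}\text{ are linear combinations of diagrams of depth at most }d.
\end{equation}
Extend $w^\flat$ and $\psi_w$ to composites of elementary webs. For $f\colon w\To w'$, put
\[
f^\flat=\psi_{w'}\cdot[f]\cdot\psi_w^{-1}.
\]

\begin{prop}\label{prop:straight}
If $f$ is a diagram of depth $d$, then $f^\flat$ is a linear combination of diagrams of depth at most $\max(d-1,0)$.
\end{prop}

\begin{proof}
Up to sign, $\flat$ preserves compositions, and it sends the cups and caps of $w$ to those of $w^\flat$. A decoration in a region $s$ moves across $\theta_s$ by (F1): it keeps its alphabet across $\sigma_k$, and $X$ becomes $Z-Y$ across $\tau_k$. So only the nodes need checking.

The isomorphisms in (a) and (b) take place in front of $w_0$, so they commute with every foam there. Hence
\[
(k\,f)^\flat=\pm k\,f^\flat,\qquad(\bar k\,f)^\flat=\pm l\,f,
\]
and we may assume that no identity sheet lies in front of the node. Up to rotation and inversion, five cases remain. In each of them, the same computation bounds the depth of the inverse.

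\begin{itemize}
\item \emph{A singular vertex $\gamma\,t$.} For some progressive webs $u$ and $u'$ we have $\gamma^\flat\in\cP(uD,u'D)$. By Proposition~\ref{prop:prog} and Lemma~\ref{lem:context}(1), $\gamma^\flat=f'D$ with $f'$ progressive. As $f'D$ is the identity on the sheet $D$, we can cancel $\theta_t$ behind it. So $(\gamma\,t)^\flat=\pm f'\,t^\flat$.

\item \emph{A crossing of a split $S$ with an elementary web $w$ behind it.} The isomorphism of Lemma~\ref{lem:kappa} is supported in front of $w$, so it commutes with the crossing. The image is, up to sign, the crossing of $S$ with $w^\flat$.

\item \emph{A crossing of a fold $g\colon s\to\emptyset$ with an elementary web $w\colon t\to t'$ behind it.} Here $(s\,w)^\flat=s^\flat w$, and $w$ has depth $d-1$. Again $\psi_g$ commutes with the crossing. Up to sign, the image is
\[
\theta_{t'}\circ(g^\flat t')\circ(s^\flat w)\To\theta_{t'}\circ(Dw)\circ(g^\flat t)\To[w]\circ\theta_t\circ(g^\flat t)\To w^\flat\circ\theta_t\circ(g^\flat t).
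\]
These maps are the crossing of the merge $g^\flat$ with $w$, a cup of $\theta_t$, and $\psi_w$. By \eqref{eq:depth}, all have depth at most $d-1$.

\item \emph{The cusp $\zeta\,t$.} Here $d=\nu(t)+1$. First let $t$ be empty. Then
\[
(\eps k)^\flat\circ(k\eta)^\flat=\sigma_k\circ(M_{k,l}\,k)\circ(k\,S_{l,k})=\sigma_k\circ\sigma_k^*,
\]
and we claim that $\zeta^\flat$ is $\pm$ the cap of this web. We must compare two ways of simplifying $[\eps k]\circ[k\eta]$: by $[\zeta]$, and by the maps $\psi$. For an invertible web $\theta$, the two caps on $\theta\circ\theta^*\circ\theta$ agree up to sign. So the two ways make the same cancellations, up to sign, and it remains to compare two maps
\[
(D\eps k)\circ(\sigma_k^*\,\bar kk)\circ(kD\eta)\To\sigma_k^*.
\]
One slides $\sigma_k^*$ past $\eta$ and applies $\zeta$. The other applies $\beta$ and then $\phi$. They differ only in the position of the vertex $M_{k,l}$ while the zigzag behind it is straightened, so they are isotopic. For general $t$, the image is this cap conjugated by $k\,\theta_t$, which has depth $\nu(t)$.

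\item \emph{The cusp $\zeta'\,t$.} Here $d=\nu(t)+2$, and
\[
(\bar k\eps\,t)^\flat\circ(\eta\bar k\,t)^\flat=(\tau_k\circ\tau_k^*)\,t .
\]
The same cancellations leave two maps
\[
\tau_k\circ(D\bar k\eps)\circ(D\eta\bar k)\To\tau_k.
\]
One is $\zeta'$. The other slides $\tau_k$ past $\eps$ and applies $\phi$. They differ by the swallowtail isotopy. So the image is $\pm$ the cap of $\tau_k\,t$, which has depth $\nu(t)+1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that $f\mapsto f^\flat$ is injective on $\LFoam(w,w')$. Conjugating by invertible webs and by isomorphisms is injective, so it suffices to treat $f\mapsto Df$. Enlarge the box and close the sheet $D$ to a sphere in front of $f$. This is a well-defined linear operation, because the relations are local. The sphere is a closed loop of $\tau_n'$, so (F5) shows that the operation sends $Df$ to $\pm f$.

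Now suppose that $\Psi(f)=0$. By Lemma~\ref{lem:generic}, we may assume that $f$ is a linear combination of diagrams of depth at most $d$. The operation $\flat$ preserves the kernel of $\Psi$. By Proposition~\ref{prop:straight}, applying it $d$ times gives a progressive foam in that kernel. This foam is zero by Proposition~\ref{prop:prog}. Hence $f=0$.
\end{proof}

\section{Applications}

\subsection{Evaluating closed foams}

\begin{cor}
Every closed foam $G$ reduces to $\langle G\rangle$ times the empty foam by isotopy and (F1)--(F5). Thus \eqref{eq:RW} is the only $R$-linear isotopy invariant of closed foams that respects these relations and takes the value $1$ on the empty foam. For every commutative $R$-algebra $\Bbbk$, the same relations present $\Bbbk\otimes_R\Foam$.
\end{cor}

\begin{proof}
The first two statements are Theorem~\ref{thm:B} for the empty boundary web. The last follows from the right exactness of base change.
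\end{proof}

Base change covers the non-equivariant theory over $\Z$ and over fields of any characteristic, as well as all its deformations.

\begin{rem}\label{rem:need}
Relation (F5) cannot be replaced by progressive relations. Let $\widetilde G$ be the surface obtained from a foam $G$ by replacing each $k$-labeled facet with $k$ parallel copies. For a progressive foam of total label $N$, this surface consists of $N$ discs. So $G\mapsto(-1)^{\chi(\widetilde G)/2}\langle G\rangle$ respects every progressive relation that $\langle G\rangle$ does. But it has the opposite value on the $1$-labeled sphere with $n-1$ dots, whose evaluation is $\pm1$. Progressive relations therefore cannot reduce this sphere to a scalar.
\end{rem}

\subsection{Recovering foams from categorified quantum groups}

\begin{cor}
In $\Foam$, every foam between progressive webs is a linear combination of progressive foams. Every foam between ladders with $m$ uprights and $1$-labeled rungs is the image of a unique $2$-morphism of $\U^n_m$.
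\end{cor}

\begin{proof}
These are Proposition~\ref{prop:prog} and Theorem~\ref{thm:A}.
\end{proof}

Finally, Theorem~\ref{thm:B} shows that every identity obtained from the evaluation formula is a consequence of (F1)--(F5). This applies in particular to the identities behind the categorified Kekul\'e relations of \cite{GLW}, although we have not written out such a derivation.

\end{document}
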